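# Oscillatory Instabilities of Standing Gap Solitons in Resonantly Absorbing Gratings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the standing gap solitons of a Bragg reflector with thin layers of two-level atoms, so far regarded as stable, are unstable in two wide domains. For *any* Bragg reflectivity, all sufficiently intense solitons are unstable if the atoms are tuned into the Bragg gap near its lower edge. In strong gratings a second mechanism produces *infinitely many* growing modes, which accumulate geometrically at the peak Rabi frequency. It affects an explicit fraction of the soliton family: at least one third for atoms at the gap center, and a fraction approaching one for atoms near the lower edge. Both instabilities persist in the full nonlinear equations.

---

A nonlinear periodic medium can hold light at rest inside its forbidden band. The resulting *gap solitons* (GS) are useful as optical traps only if they survive perturbations, and this has proved a delicate matter. In Kerr gratings, eigenvalue calculations uncovered oscillatory instabilities that set in when an internal mode resonates with radiation [1]. Similar instabilities were later found in optical lattices and polariton microcavities [2].

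Here we consider the *resonantly absorbing Bragg reflector* (RABR), whose nonlinearity comes from thin layers of two-level systems (TLS) [3]. Kozhekin, Kurizki and Malomed [4] discovered in it an exact family of zero-velocity (ZV) solitons, present at every reflectivity. Their simulations showed no instability, and they left a closer examination as an open problem. Later work and reviews [5] describe the family as stable, but we know of no analysis of its linearized spectrum. The Kerr theory does not carry over, because the TLS inside a soliton precess at a position-dependent Rabi frequency and add a continuum of their own. Four questions thus remain: (*i*) Can a ZV soliton be unstable, and at which reflectivities? (*ii*) How many modes grow, and how fast? (*iii*) How much of the family is affected? (*iv*) Does the growth survive in the nonlinear problem?

We obtain the following answers. (a) Unstable ZV solitons exist at *every* reflectivity. The saturated core of an intense soliton acts as a cavity whose edges reflect with gain. (b) In strong gratings a second mechanism, located at the soliton's peak, gives *infinitely many* unstable modes. In one limit their growth rates are the binding energies of an elementary potential well. (c) This mechanism covers a fraction of at least $(\eta-\delta)/(3\eta+\delta)$ of the soliton frequency band as the grating becomes strong. Here $\eta$ is the normalized reflectivity and $\delta$ the TLS detuning. (d) All these solitons are orbitally unstable. The arguments are entirely analytical.

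The field $\Sigma$, polarization $P$ and inversion $w$ in the RABR obey [4]

$$
\Sigma_{\tau\tau}-\Sigma_{\zeta\zeta}=2P_\tau+2i\eta P-\eta^2\Sigma,\qquad P_\tau=w\Sigma-i\delta P,\qquad w=-\sqrt{1-|P|^2}. \tag{1}
$$

Complex conjugation reverses the signs of $\eta$ and $\delta$, so we take $\eta>0$. Put $\Sigma=e^{-i\chi\tau}S$, $P=ie^{-i\chi\tau}Q$, and

$$
m=\eta-\chi,\qquad a=-\eta-\chi,\qquad D=\delta-\chi .
$$

Then

$$
(\partial_\tau+im)\left[(\partial_\tau+ia)S-2iQ\right]=S_{\zeta\zeta},\qquad Q_\tau=-iDQ-iwS. \tag{2}
$$

The ZV solitons of the lower gap exist for $a>0$, $D>0$, $aD<2$. In strong gratings they are the only ZV solitons [4]. They have $S=\sigma(\zeta)$, $Q=\sigma/R$ and $w=-D/R$, where $R=\sqrt{\sigma^2+D^2}$ is the local Rabi frequency. Integrating $\sigma''=m\sigma(2/R-a)$ once gives

$$
R'^{\,2}=ma\,\frac{(R-D)^2(R+D)(R_0-R)}{R^2},\qquad R_0=\frac4a-D. \tag{3}
$$

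Thus $R$ is even and falls from $R_0$ at $\zeta=0$ to $D$ at infinity.

We call $\lambda$ an *unstable eigenvalue* if ${\rm Im}\,\lambda>0$ and the linearization of Eqs. (2) has a localized solution proportional to $e^{-i\lambda\tau}$. Two statements will be proved.

**(A)** *Let $\eta>0$ and $-\eta\le\delta<\min(\eta,1-\eta)$. There are $a_*,C>0$ such that every soliton with $0<a<a_*$ has an unstable eigenvalue with ${\rm Im}\,\lambda\ge C\sqrt a$. The number of such eigenvalues tends to infinity as $a\to0$.*

**(B)** *Set $c=D/R_0$ and $\mu=R_0/m$, and fix $c_1,\mu_1\in(0,1)$. There are $R_*,C>0$ such that every soliton with*

$$
R_0\ge R_*,\qquad c\le c_1,\qquad \mu\le\mu_1 \tag{4}
$$

*has an unstable eigenvalue with ${\rm Im}\,\lambda\ge C/R_0$. It also has an infinite sequence of unstable eigenvalues $\lambda_n\to R_0$, with*

$$
\frac{\lambda_{n+1}-R_0}{\lambda_n-R_0}\to e^{-2\pi/s},\qquad s=\sqrt{\gamma-\tfrac14},\qquad 
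\gamma=\frac{1-\mu}{2}\left(\frac{1+c}{1-c}\right)^2+\frac{1+\mu}{2}\ge1. \tag{5}
$$

We first reduce the linearized problem to two coupled equations. Write $S=\sigma+f_1+if_2$ and $Q=\sigma/R+(D/R)\xi_1+i\xi_2$. The linearized Bloch equations are

$$
\partial_\tau\xi_1=R\xi_2-f_2,\qquad \partial_\tau\xi_2=-R\xi_1+(D/R)f_1 .
$$

Let all four functions vary as $e^{-i\lambda\tau}$. The combinations $F_\pm=f_1\pm if_2$ describe the sidebands at frequencies $\chi\pm\lambda$. With $\alpha=(1+D/R)/2$ and $\beta=(1-D/R)/2$ we find

$$
\xi_1\pm i\xi_2=\frac{\alpha F_\pm-\beta F_\mp}{R\mp\lambda},\qquad 
F_\pm''=(m\mp\lambda)\left[(\pm\lambda-a)F_\pm+2\left(\tfrac DR\xi_1\pm i\xi_2\right)\right]. \tag{6}
$$

The substitution $F_\pm=N_\pm G_\pm$, $N_\pm=\sqrt{m\mp\lambda}$, makes this system symmetric:

$$
G''=UG,\qquad 
U={\rm diag}\big((m-\lambda)(\lambda-a),\,-(m+\lambda)(\lambda+a)\big)+\frac{2\,{\bf n}{\bf n}^T}{R-\lambda}+\frac{2\,\tilde{\bf n}\tilde{\bf n}^T}{R+\lambda}, \tag{7}
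$$

where ${\bf n}=(N_+\alpha,-N_-\beta)$ and $\tilde{\bf n}=(-N_+\beta,N_-\alpha)$. The Wronskian $W(G,H)=G^TH'-G'^TH$ of two solutions is constant. So is the flux ${\cal J}={\rm Im}(G^\dagger G')$ on any interval where $U$ is real and regular. Far from the soliton, $U$ tends to $U_\infty={\rm diag}(p_+,p_-)$, with

$$
p_+=(m-\lambda)\Big(\lambda-a-\frac2{\lambda-D}\Big),\qquad p_-=(m+\lambda)\Big(\frac2{\lambda+D}-\lambda-a\Big). \tag{8}
$$

We shall work near real values of $\lambda$ at which one sideband is evanescent ($p>0$) and the other propagates ($p<0$). Let $e_\pm$ be the unit vectors of the two sidebands, and take ${\rm Re}\sqrt{p_\pm}>0$ for ${\rm Im}\,\lambda>0$. By Levinson's theorem [6], integrability of $U-U_\infty$ gives solutions asymptotic to $e_\pm\exp(-\sqrt{p_\pm}\,\zeta)$. We call the evanescent one $J_1$ and the propagating one $J_2$. They are constructed by a contraction, so they are analytic in $\lambda$ for ${\rm Im}\,\lambda>0$. They also depend continuously on $U_\infty$ and on $U-U_\infty\in L^1$, up to real $\lambda$.

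Since $W(J_1,J_2)=0$, a solution lies in the span of $J_1,J_2$ exactly when its Wronskians with both vanish. Define

$$
[G,H]=W(G,J_1)W(H,J_2)-W(G,J_2)W(H,J_1).
$$

Let $\Delta_0(\lambda)$ and $\Delta_1(\lambda)$ be the values of this bracket on a basis of the even and of the odd solutions, respectively. These are Evans functions [7]: their zeros with ${\rm Im}\,\lambda>0$ are unstable eigenvalues.

One algebraic remark will be used twice. Let $\Phi,\Phi_+,\Phi_-$ be independent solutions with $W(\Phi,\Phi_\pm)=0$. The solution

$$
\Psi=W(\Phi,J_2)J_1-W(\Phi,J_1)J_2 \tag{9}
$$

satisfies $W(\Phi,\Psi)=0$, so it can be written as $\Psi=A_+\Phi_++A_-\Phi_-+A_0\Phi$. It follows that

$$
K_\pm\equiv[\Phi_\pm,\Phi]=W(\Phi_\pm,\Psi)=\pm W(\Phi_+,\Phi_-)\,A_\mp . \tag{10}
$$

We now prove (A). The mechanism is the familiar growth of a negative-energy wave that is coupled to an absorber [8]. Here the wave is the lower sideband, trapped in the core, and the absorbers are the TLS at which $R=\lambda$.

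Define $L$ by $R(L)=2$, $L>0$, and put $y=\zeta-L$. As $a\to0$, Eq. (3) gives $L\sim\pi/\sqrt{ma}$. The profile converges to the solution of

$$
R_y=-2\sqrt m\,\frac{(R-D)\sqrt{R+D}}{R},\qquad R|_{y=0}=2, \tag{11}
$$

in which $m=2\eta$ and $D=\eta+\delta$. This limiting profile grows like $my^2$ as $y\to-\infty$. If $D=0$, it vanishes beyond a finite point, and there $\alpha=1$, $\beta=0$. Equation (3) also gives, uniformly for small $a$,

$$
\int_{R\ge r}\frac{d\zeta}{R}=O(r^{-1/2})\quad(r\ge2),\qquad 
\int_{R\le r}\frac{R-D}{R}\,d\zeta=O\big(\sqrt{r-D}\,\big)\quad(r\le2).
$$

Hence $U-U_\infty$ converges in $L^1$ to the right of the resonance $R=\lambda$. Likewise, $U-U_c$ converges in $L^1$ on $-L<y<0$, where

$$
U_c={\rm diag}(\kappa^2,-k^2),\qquad \kappa^2=(m-\lambda)(\lambda-a),\qquad k^2=(m+\lambda)(\lambda+a).
$$

We refer to Eq. (7) with $a=0$ and the profile (11) as the *edge problem*.

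The hypothesis of (A) says precisely that the interval

$$
I=\{\lambda:\ D<\lambda<m,\ \ \lambda(\lambda+D)<2\}
$$

is not empty. On $I$ we have $p_->0$, $p_+<0$ and $dp_+/d\lambda>0$. Therefore $J_1\sim e_-e^{-\sqrt{p_-}\,y}$ and $J_2\sim e_+e^{-i\sqrt{|p_+|}\,y}$.

Let $y_0(\lambda)>0$ be the point where $R=\lambda$. For ${\rm Im}\,\lambda>0$ this point lies below the real axis, so the limiting solutions are continued along a path passing above it. They are continuous at $y_0$, while $G'$ contains the term $2{\bf n}({\bf n}\cdot G)R_y^{-1}\ln(y-y_0)$. The logarithm gains $i\pi$ on passing to the left. For $G=C_1J_1+C_2J_2$, the flux in the region $y<y_0$ is therefore

$$
{\cal J}=-\sqrt{|p_+|}\,|C_2|^2-\frac{2\pi\,|{\bf n}\cdot G(y_0)|^2}{|R_y(y_0)|}. \tag{12}
$$

It is *strictly* negative for every nonzero $G$ of this form, provided that ${\bf n}\cdot J_1(y_0)\ne0$.

To check this proviso, we return to the variables $F$, in which Eq. (6) reads $F''=MF$ with $M$ rational in $\lambda$. Let $F\sim e_-e^{-\sqrt{p_-}\,y}$ be the solution corresponding to $J_1$. We must show that $T(\lambda)=(\alpha F_+-\beta F_-)|_{y_0}$ does not vanish identically on $I$. We do so by continuing it to large $\lambda$.

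If $D=0$, then $F$ equals its asymptotic form beyond the edge. If $D>0$, then $R$ is analytic in $e^{-\vartheta y}$ near $y=\infty$, with $\vartheta=2\sqrt{2m/D}$. In that case $F$ is a convergent Frobenius series in this variable. Its only poles in $\lambda$ are the isolated points where $(\sqrt{p_-}+l\vartheta)^2=p_\pm$ for an integer $l\geq1$. In both cases the value at $y_0(\lambda)$ is analytic as well, since $(y-y_0)M$ is analytic there and the Volterra equation for $F$ has a bounded kernel. So $T$ continues analytically along $\lambda>D$, with small detours around the poles and the zero of $p_-$.

For large real $\lambda$ both sidebands propagate, with $p_\pm\approx-\lambda^2$. Then $F$ solves a Volterra equation from $y=+\infty$ with the perturbation $M-U_\infty$, and its Green function is bounded by $C\min(|y-y'|,1/\lambda)$. On $y>y_0$, Eq. (11) gives

$$
|M-U_\infty|\,|dy|\le \frac{C\lambda\,|dR|}{(\lambda-R)\sqrt R},
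$$

and $y-y_0\le C(\lambda-R)/\sqrt\lambda$ where $R\ge\lambda/2$. The norm of the Volterra operator on bounded functions is thus $O(\lambda^{-1/2}\ln\lambda)$. Consequently $|T|\to1/2$ as $\lambda\to\infty$, and the zeros of $T$ in $I$ are isolated.

Next, let $\Phi\sim e_+e^{\kappa y}$ and $\Phi_\pm\sim e_-e^{\pm iky}$ be solutions of the edge problem as $y\to-\infty$, and suppose that $T\ne0$. The solution $\Phi$ has zero flux, so by Eq. (12) it is not in the span of $J_1,J_2$. Hence the solution (9) is nonzero. Its flux $k(|A_+|^2-|A_-|^2)$ is then negative, and Eq. (10) gives

$$
|K_-|<|K_+|. \tag{13}
$$

This is the gain on reflection from the edge.

We also need $K_-\neq0$. For ${\rm Im}\,\lambda>0$, both $\Phi$ and $\Phi_-$ decay as $y\to-\infty$, so a zero of $K_-$ is an eigenvalue of the edge problem. Throughout the upper half-plane $\partial_y^2-M$ is an analytic Fredholm family, because the uniform media at $y=\pm\infty$ have real spectra. It is invertible at $\lambda=i\Lambda$ with $\Lambda$ large, where $M=\Lambda^2+O(\Lambda)$. Its eigenvalues are therefore isolated. By the reflection principle, $K_-$ cannot vanish on a subinterval of $I$. We can thus fix $\lambda_0\in I$ with $0<|K_-|<|K_+|$.

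Now return to the soliton and put $\lambda=\lambda_0+\nu/L$, with $\nu$ in a compact subset of the upper half-plane. Take the even solutions with initial values $e_-$ and $e_+$. The exterior product of their vectors $(G,G')$ obeys a linear system of order six. For $U=U_c$ this system is diagonalizable, with exponents $\pm\kappa\pm ik,0,0$.

Divide the product by $e^{\kappa\zeta}$ and write the system as a Volterra equation starting at $\zeta=0$. Its kernel is bounded on $[0,L]$, since ${\rm Im}\,k=O(1/L)$. The free term comes from $e_-\cos k\zeta$ and $e_+\cosh\kappa\zeta$. Only its parts with exponents $\kappa\pm ik$ survive as far as the region $y=O(1)$, where $U-U_c$ is concentrated in $L^1$. By Gronwall's inequality, these parts generate in the limit the products $\Phi_\pm\wedge\Phi$ of the edge problem. The solutions $J_{1,2}$ converge too, along the path above $y_0$. Hence

$$
4e^{-\kappa L}\Delta_0=K_+e^{ikL}+K_-e^{-ikL}+o(1), \tag{14}
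$$

uniformly in $\nu$, where $kL=k(\lambda_0)L+k'(\lambda_0)\nu+o(1)$ and $k'>0$.

The leading terms of Eq. (14) have a row of simple zeros in $\nu$, spaced by $\pi/k'$. By Rouché's theorem, any prescribed number of them persist for small $a$. They give eigenvalues with

$$
{\rm Im}\,\lambda=\frac{\sqrt{2\eta a}}{2\pi k'(\lambda_0)}\left(\ln\left|\frac{K_+}{K_-}\right|+o(1)\right)>0 . \tag{15}
$$

This proves (A).

We turn to (B), where the sidebands exchange roles. The upper one, $\chi+R_0$, lies in the gap, and the lower one radiates. For uniformly driven atoms, such an asymmetry is known to redistribute the dressed-state populations [9]. In a soliton it acts on oscillations bound to the maximum of $R$ by an inverse-square potential. Binding of this kind is known from quantum mechanics and from global Alfvén modes in plasmas [10].

Introduce

$$
h=R_0^{-2},\qquad x=\sqrt{mR_0}\,\zeta,\qquad \lambda=R_0+\frac{(1-c)^2}{R_0}\,\varepsilon ,
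$$

and from now on let $U$ denote the matrix of Eq. (7) in the variable $x$. We compare it with the *peak problem*

$$
G''=U^0G,\qquad U^0={\rm diag}(\kappa^2,-k^2)-\frac{{\bf b}{\bf b}^T}{\varepsilon+x^2}, \tag{16}
$$

where now

$$
\kappa^2=1-\mu,\qquad k^2=1+\mu,\qquad {\bf b}=\frac1{\sqrt2}\Big(\kappa\,\frac{1+c}{1-c},\,-k\Big),\qquad |{\bf b}|^2=\gamma .
$$

The following estimates are uniform for $c\le c_1$, $\mu\le\mu_1$ and bounded $\varepsilon$ with $\arg\varepsilon$ in a compact part of $[0,\pi)$. For $r=R/R_0$ and $X=\sqrt h\,x$, Eq. (3) becomes

$$
r_X^2=\frac{4}{1+c}\,\frac{(r-c)^2(r+c)(1-r)}{r^2}.
$$

Let $X_1$ be the point where $r=(1+c)/2$. It is bounded above and away from zero. For $X\le X_1$ we have $1-r=(1-c)^2X^2\psi$, where $\psi=1+O(X^2)$ is bounded away from zero. Also $\alpha$ and $\beta$ differ from their central values by $O(X^2)$. Since $|\varepsilon+x^2\psi|\ge C^{-1}(|\varepsilon|+x^2)$ and $a/R_0=O(h)$, Eq. (7) gives

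$$
U-U^0=O(h)\qquad(0<x\le X_1/\sqrt h). \tag{17}
$$

For $X\ge X_1$ we have $U-U_\infty=O\big(h(r-c)/r\big)$, and $\int(r-c)r^{-1}dX$ is bounded. Therefore

$$
U_\infty-U^0_\infty=O(h),\qquad \big\|(U-U_\infty)-(U^0-U_\infty^0)\big\|_{L^1(0,\infty)}=O(\sqrt h). \tag{18}
$$

By Eq. (8), $p_+>0$, $p_-<0$ and $dp_-/d\lambda<0$ here. Thus $J_1$ and $J_2$ tend, as $h\to0$, to the solutions $J_1\sim e_+e^{-\kappa x}$ and $J_2\sim e_-e^{ikx}$ of Eq. (16). The Evans functions converge locally uniformly in ${\rm Im}\,\varepsilon>0$.

We next find the form of $\Delta_j$ as $\varepsilon\to0$. The argument applies both at fixed small $h$ and to the peak problem. Let $e={\bf b}/|{\bf b}|$, and let $e^\perp$ be a real unit vector orthogonal to it. On $0<x\le1$ write Eq. (7) as

$$
G''+\frac{\gamma\,ee^T}{\varepsilon+x^2}\,G=BG .
$$

By Eq. (17), $B$ is bounded, and it converges pointwise as $\varepsilon\to0$.

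Let $u_0$ and $u_1$ be the even and odd solutions of $u''+\gamma u/(1+t^2)=0$ with $u_0(0)=u_1'(0)=1$. They are real for real $t$, and $t=\infty$ is a regular singular point. So, in the right half-plane,

$$
u_j=t^{1/2}\left(C_jt^{is}+\bar C_jt^{-is}+O(t^{-2})\right),\qquad C_j\ne0 .
$$

The functions $Y_j=\varepsilon^{1/4}u_j(x/\sqrt\varepsilon)$ have unit Wronskian. Uniformly on $[0,1]$ they satisfy

$$
Y_j=C_j\varepsilon^{-is/2}x^{1/2+is}+\bar C_j\varepsilon^{is/2}x^{1/2-is}+O(|\varepsilon|^{1/4}).
$$

A basis of solutions of parity $j$ is obtained from the Volterra equation

$$
G(x)=G^{\rm free}(x)+\int_0^x\Big\{\big[Y_0(x')Y_1(x)-Y_1(x')Y_0(x)\big]ee^T+(x-x')\,e^\perp e^{\perp T}\Big\}BG\,dx' ,
$$

with $G^{\rm free}=eY_j$ and $G^{\rm free}=e^\perp x^j$. The expression in square brackets converges uniformly to $s^{-1}\sqrt{xx'}\sin[s\ln(x/x')]$. Denote by $\Phi_\pm$ and $\Phi_j$ the solutions of the limiting equation with free terms $e\,x^{1/2\pm is}$ and $e^\perp x^j$. Dominated convergence and Gronwall's inequality, followed by evaluation of the Wronskians at $x=1$, give

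$$
\Delta_j=C_jK_+\,\varepsilon^{-is/2}+\bar C_jK_-\,\varepsilon^{is/2}+o(1),\qquad K_\pm=[\Phi_\pm,\Phi_j]\big|_{\varepsilon=0}. \tag{19}
$$

If $K_\pm\neq0$, the leading terms have simple zeros in $\ln\varepsilon$, spaced by $2\pi/s$, on the line $\arg\varepsilon=s^{-1}\ln|K_-/K_+|$. Rouché's theorem then yields the sequence (5) of unstable eigenvalues whenever

$$
1<|K_-/K_+|<e^{\pi s}. \tag{20}
$$

By Eqs. (17) and (18), $K_\pm$ converge to their values for the peak problem as $h\to0$. It remains to prove (20) for Eq. (16) and at least one parity.

For the peak problem at $\varepsilon=0$, the Frobenius method shows that $\Phi_0$ and $\Phi_1$ are entire, even and odd respectively. Moreover $\Phi_j=e^\perp x^j+O(x^{j+2})$ and $\Phi_\pm=e\,x^{1/2\pm is}[1+O(x^2)]$, where the last correction is a matrix factor. In particular $W(\Phi_j,\Phi_\pm)=0$, so Eq. (10) applies and gives $|K_\pm|=2s|A_\mp|$.

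At infinity we use a standard theorem [11]. If the leading matrix at an irregular singular point of rank one has distinct eigenvalues, then the formal solutions are asymptotic to actual ones in any sector of opening less than $\pi$. Equation (16) therefore has a basis asymptotic to $e_+e^{\mp\kappa x}$ and $e_-e^{\pm ikx}$ throughout the closed first quadrant. We take $J_1$ and $J_2$ from this basis.

The key observation is that Eq. (16) at $\varepsilon=0$ is real on *both* the real and the imaginary axis. On the real axis $J_1$ decays and $J_2$ oscillates. On the imaginary axis $x=it$ it is $J_2$ that decays, while $J_1\sim e_+e^{-i\kappa t}$. Equating the fluxes of the solution (9) at zero and at infinity along each axis, we obtain

$$
s\left(|A_+|^2-|A_-|^2\right)=k\,|W(\Phi_j,J_1)|^2, \tag{21}
$$

$$
s\left(e^{-\pi s}|A_+|^2-e^{\pi s}|A_-|^2\right)=-\kappa\,|W(\Phi_j,J_2)|^2. \tag{22}
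$$

These identities give (20), provided that neither Wronskian vanishes. The first one vanishes exactly when $\Phi_j$ is bounded on the real axis. The second vanishes exactly when $\Phi_j$ is bounded on the imaginary axis.

Suppose that $\Phi_j$ is bounded on the real axis. Then $z={\bf b}\cdot\Phi_j/x^2$ is smooth and integrable. It is not identically zero, since otherwise the two components of $\Phi_j$ would be proportional and would solve different free equations. Its Fourier transform $\hat z(q)$ is continuous, vanishes at infinity, and for $q\neq\pm k$ obeys

$$
-\hat z''=\left(\frac{b_1^2}{q^2+\kappa^2}+\frac{b_2^2}{q^2-k^2}\right)\hat z . \tag{23}
$$

At large $|q|$, nonzero solutions of Eq. (23) behave as combinations of $|q|^{1/2\pm is}$ and do not tend to zero. Hence $\hat z=0$ for $|q|\ge k$. The point $q=k$ is a regular singular point with exponents $0$ and $1$, so only one solution on $(-k,k)$, up to a factor, vanishes there. It cannot be both even and odd. Thus $W(\Phi_j,J_1)\ne0$ for at least one $j$.

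Suppose instead that $\Phi_j$ is bounded on the imaginary axis. The same reasoning gives a nonzero solution of

$$
\hat z''=\left(\frac{b_1^2}{\kappa^2-q^2}-\frac{b_2^2}{k^2+q^2}\right)\hat z,\qquad |q|<\kappa,\qquad \hat z(\pm\kappa)=0 .
$$

But $b_1^2/\kappa^2\ge\frac12=b_2^2/k^2$, so the coefficient is nonnegative, and the maximum principle forces $\hat z=0$. Thus $W(\Phi_j,J_2)\ne0$ for both $j$. This establishes (20) for the peak problem, for all $c,\mu\in[0,1)$.

To finish, take any sequence of solitons with $c\le c_1$, $\mu\le\mu_1$ and $R_0\to\infty$. Pass to a subsequence on which $(c,\mu)$ converges. Inequality (20) holds for the limiting peak problem, and hence for all late members of the subsequence. This gives (5). By Eq. (19), the Evans function of the limiting problem also has an isolated zero $\varepsilon$ with ${\rm Im}\,\varepsilon>0$. Hurwitz's theorem then gives eigenvalues with $R_0\,{\rm Im}\,\lambda\to(1-c)^2\,{\rm Im}\,\varepsilon>0$. Since the sequence was arbitrary, uniform constants $R_*$ and $C$ exist, and (B) is proved.

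The growth rates become explicit when $c,\mu\to0$. Put $\varepsilon=iE$ with $E>0$, and consider Eq. (16) on the line $x=e^{i\pi/4}t$. Let $z={\bf b}\cdot G/(\varepsilon+x^2)$. Fourier transformation in $t$ gives $\hat G_+=b_1\hat z/(1-iq^2)$ and $\hat G_-=-b_2\hat z/(1+iq^2)$, and hence

$$
-\hat z''-\frac{q^2}{1+q^4}\,\hat z=-E\,\hat z . \tag{24}
$$

Each bound state of this well gives a solution of definite parity that decays along the line. Equation (16) has no singularities in the closed first quadrant, and only combinations of $J_1$ and $J_2$ decay along its bisector. So $iE$ is a zero of an Evans function, and the soliton has eigenvalues

$$
\lambda=R_0+\frac{iE_n+o(1)}{R_0}\qquad(R_0\to\infty,\ \ c,\mu\to0), \tag{25}
$$

for each binding energy $E_n$ of Eq. (24). The depth of the well and the trial function $(2+q^2)^{-1/2}$ give $\frac15-\frac1{16}\le E_0<\frac12$ for the ground state.

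Conditions (4) cover a large part of the family. Let $\delta=d\eta$ with $-1<d<1$ fixed, and let $\eta\to\infty$. The solitons fill the band $0<a<a_{\max}$, with $a_{\max}\sim2/(\eta+\delta)$. At fixed $v=a/a_{\max}\in(0,1)$ we have

$$
R_0\to\infty,\qquad c\to\frac v{2-v},\qquad \mu\to\frac{(1+d)(2-v)}{2v}.
$$

Statement (B) therefore applies uniformly on compact parts of the interval $2(1+d)/(3+d)<v<1$. The unstable fraction of the band is asymptotically at least

$$
\frac{1-d}{3+d}=\frac{\eta-\delta}{3\eta+\delta}. \tag{26}
$$

This equals $1/3$ at $\delta=0$ and tends to one as the TLS frequency approaches the lower Bragg edge.

Finally, we show that an unstable eigenvalue implies *orbital* instability. This means that data arbitrarily close to the soliton move a fixed distance away from the set ${\cal O}$ of its translates and phase rotations. Distances refer to $(S,S_\tau,Q)\in H^1\times L^2\times H^1$. We adapt an argument of Henry [12].

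On the soliton $\sup|Q|<1$, so near it Eqs. (2) are a smooth semilinear perturbation of the Klein–Gordon equation. Their time-one map fixes every point of ${\cal O}$ and, by symmetry, is uniformly Lipschitz near ${\cal O}$. It acts on the deviation from the soliton as $g\mapsto{\cal M}g+O(\|g\|^2)$, where ${\cal M}$ has spectral radius $\varrho>1$.

A spectral point $\omega$ with $|\omega|=\varrho$ is an approximate eigenvalue. For any $N$ there is thus a complex unit vector $\phi$ with $\|{\cal M}^n\phi-\omega^n\phi\|\le1$ for $n\le N+1$. Choose its phase so that $\|{\rm Re}[\omega^N(\omega-1)\phi]\|\ge\varrho^N(\varrho-1)/2$. Start from $g_0=\epsilon\varrho^{-N}{\rm Re}\,\phi$, with $\epsilon$ small and independent of $N$. Using $\|{\cal M}^n\|\le C\varrho^{3n/2}$, induction gives $\|g_n-{\cal M}^ng_0\|\le C(\epsilon\varrho^{n-N})^2$ for $n\le N+1$. Hence

$$
\|g_{N+1}-g_N\|\ge\tfrac12\epsilon(\varrho-1)-C\epsilon^2-2\epsilon\varrho^{-N}.
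$$

The left side is at most a constant times the distance from ${\cal O}$ at time $N$, because the points of ${\cal O}$ are fixed. This distance stays bounded below as $N\to\infty$, while $g_0\to0$. The soliton is therefore orbitally unstable.

These results bear on the experiment proposed in Ref. [4], which uses a strong grating with $\delta=-\eta$. For this tuning (A) holds at every $\eta$. For large $\eta$, (B) covers all $R_*\le R_0\le2\mu_1\eta$, and Eq. (25) applies when $1\ll R_0\ll\eta$. For $\delta=0$, the tuning of the simulations displayed in Ref. [4], (A) covers the intense solitons in the whole weak-reflectivity range $0<\eta<1$, and (B) applies to strong gratings. The rates (15) and (25) are small, which may be why the instabilities were not seen. We have not computed the thresholds $a_*$ and $R_*$, so the statements do not certify any particular numerical parameter set. They also leave open the solitons outside the two domains, the moving solitons, and the effect of atomic relaxation.

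To summarize, the exact standing solitons of the RABR do not form a stable family. At every reflectivity there are tunings for which the edges of an intense soliton amplify the light trapped in its core. In strong gratings the peak supports an infinite geometric sequence of growing Rabi oscillations, over at least the fraction (26) of the frequency band. Both mechanisms lead to nonlinear instability, and they limit the amplitudes and detunings at which the ideal RABR can hold a standing soliton indefinitely.
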